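\documentclass[12pt]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{cite}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eee}{\bm{e}}
\newcommand{\uuu}{\bm{u}}
\newcommand{\vvv}{\bm{v}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Span}[1]{\left\langle #1 \right\rangle}
\newcommand{\deff}{\stackrel{\mathrm{def}}{=}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf The Square-Root Bound on the Redundancy of\\
Batch Codes Holds Only in Characteristic Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We construct linear $k$-batch codes of dimension $s$ and redundancy
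$O\bigl(s^{1/2-1/(36k)}\bigr)$, for every fixed $k\ge3$ and over every field of
characteristic other than two. This is polynomially smaller than the lower
bound $\Omega(\sqrt{s})$ known for binary codes and for systematic codes. In
characteristic two, we prove that the bound $\Omega(\sqrt{ks})$ of Li and
Wootters holds for all linear batch codes, systematic or not. For $k=3$ our codes
have redundancy $O(s^{1/3}\log s)$, which in characteristic three is optimal
up to the logarithm.
\end{abstract}

\vspace{2ex}

\noindent
Let $\F$ be a field, let $\Omega$ be a finite set, and let $D$ be a subspace of
the algebra $\F^{\Omega}$ of functions $\Omega\to\F$, in which products are
taken pointwise. A list $f_1,f_2,\ldots,f_k$ of functions, not necessarily
distinct, is \emph{separable modulo $D$} if there are functions
\begin{equation}\label{separable}
g_1\in f_1+D,\qquad g_2\in f_2+D,\qquad\ldots,\qquad g_k\in f_k+D
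\end{equation}
whose supports are pairwise disjoint.

We begin with functions on the set $\cL$ of all subspaces of $\F_q^w$. The finite
field $\F_q$ is auxiliary, and has no relation to $\F$. For $B\in\cL$, define
$\phi_B\in\F^{\cL}$ by setting $\phi_B(Z)=1$ if $Z\subseteq B$ and
$\phi_B(Z)=0$ otherwise. Write $\phi_0$ for the function that corresponds to
the zero subspace, and let $\cD_c$ be the $\F$-span of those $\phi_B$ for which
$B$ has codimension at most $c$. Now consider a family $\cC$ of nonzero subspaces
of $\F_q^w$, called \emph{cores}, any two of which intersect trivially. Given a
\emph{nonzero} scalar $\gamma\in\F$, put
\begin{equation}\label{xi-def}
\xi\ \deff\ \gamma\,\phi_0+\sum_{C\in\cC}\phi_C .
\end{equation}
We call $(\cC,\gamma)$ a \emph{$(k,w,c)$-template over $\F$} if every list of $k$
functions from the set $\{\xi\}\cup\{\phi_C: C\in\cC\}$ is separable modulo
$\cD_c$. Shorter lists are then separable as well. The three lemmas below
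provide templates with $c<w/2$.

\begin{lemma}\label{L-cube}
If\/ $\operatorname{char}\F\ne2$, there is a $(3,3,1)$-template over $\F$.
\end{lemma}

\begin{proof}
Take the three coordinate axes of $\F_2^3$ as the cores, and take $\gamma=-2$.
Let $z_j=\phi_B$, where $B$ is the plane on which the $j$-th coordinate
vanishes. Then $\cD_1$ contains $1,z_1,z_2,z_3$. The functions $\phi_C$ are
$z_2z_3$, $z_1z_3$, and $z_1z_2$, while
\[
\xi\ =\ z_1z_2+z_1z_3+z_2z_3-2z_1z_2z_3
\]
is the majority of $z_1,z_2,z_3$. Hence it suffices to separate any three of
these four polynomials on the cube $\{0,1\}^3$, modulo affine functions. We
identify the cube with $\F_2^3$, and assign to the four polynomials the
directions $100$, $010$, $001$, and $111$, respectively.

A polynomial with direction $\vvv$ is congruent to a function supported on any
prescribed coset of $\{\zero,\vvv\}$. For $z_1z_2$, use
$(z_1-\alpha)(z_2-\alpha')$ with $\alpha,\alpha'\in\{0,1\}$, and similarly for
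the other two products. For $\xi$, use $\xi-z_1$, $\xi-z_2$, $\xi-z_3$, or
$\xi-(z_1+z_2+z_3-1)$. It remains to find disjoint cosets for three given
directions $\vvv_1,\vvv_2,\vvv_3$. If these are distinct, they form a basis, and
we take
\[
\{\vvv_2,\,\vvv_2+\vvv_1\},\qquad \{\vvv_3,\,\vvv_3+\vvv_2\},\qquad
\{\vvv_1,\,\vvv_1+\vvv_3\}.
\]
Otherwise, say $\vvv_1=\vvv_2$. Choose a two-dimensional subspace that contains
$\vvv_1$ and $\vvv_3$. Take the two cosets of $\{\zero,\vvv_1\}$ inside it, and
a coset of $\{\zero,\vvv_3\}$ outside it.
\end{proof}

\begin{lemma}\label{L-pad}
Let $S_1,S_2,\ldots,S_N$ be subspaces of\/ $\F_q^{2b-1}$ of dimension at most
$b$, where $N\le q$. There are subspaces $B_i\supseteq S_i$ of dimension
exactly $b$ such that $B_i\cap B_j=S_i\cap S_j$ whenever $i\ne j$ and
$S_i\cap S_j\ne\{\zero\}$.
\end{lemma}

\begin{proof}
Start from $B_i=S_i$ and enlarge these spaces one vector at a time. Suppose
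that $\dim B_i<b$. For each $j\ne i$ with $S_i\cap S_j\ne\{\zero\}$, we have
$\dim(B_i+B_j)\le(b-1)+b-1<2b-1$. A vector space over $\F_q$ is not a union of
$q$ or fewer proper subspaces. So some vector lies outside $B_i$ and outside
all these sums. Adjoining it to $B_i$ leaves the corresponding intersections
$B_i\cap B_j$ unchanged.
\end{proof}

If $c<w/2$, any two subspaces of codimension $c$ intersect nontrivially, and so
the supports of the generators of $\cD_c$ cannot be kept apart. The next lemma
steers each of these forced intersections into a core, where it is cancelled.

\begin{lemma}\label{L-net}
If\/ $\operatorname{char}\F\ne2$ and $k\ge3$, there is a $(k,\,2b-1,\,b-1)$-template
over $\F$ for some integer $b$ with $2\le b<9k$.
\end{lemma}

\begin{proof}
Choose a power of two $t$ such that $k\le t<4k$ and $t\ne1$ in $\F$. This is
possible because the range contains two consecutive powers of two, and these
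cannot both equal $1$ in $\F$. Set
\[
b=2t+k,\qquad m=t^2+k,\qquad \gamma=t-t^2 ,
\]
and note that $\gamma\ne0$ in $\F$. Let $q\ge(t+k)^2$ be a prime. Choose vectors
$\uuu_1,\uuu_2,\ldots,\uuu_m\in\F_q^{b-1}$, any $b-1$ of which are linearly
independent, for instance the columns of a Vandermonde matrix. For $x\in[m]$
and $l\in[k]$, define the following subspaces of
$\F_q^{2b-1}=\F_q^{b-1}\oplus\F_q^{b-1}\oplus\F_q$:
\[
C_x=\Span{(\uuu_x,\zero,0),\,(\zero,\uuu_x,0)},\qquad\quad
J_{x,l}=\Span{(\uuu_x,\,l\uuu_x,\,0)}.
\]
The cores are $C_1,C_2,\ldots,C_m$. The sum of any $b-1$ of them is direct,
and $J_{x,1},\ldots,J_{x,k}$ are distinct one-dimensional subspaces of $C_x$.

Let $f_1,f_2,\ldots,f_k$ be the list to be separated. Choose a set
$X\subset[m]$ of size $k$ that contains every $x$ for which $\phi_{C_x}$ is in
the list. Identify the other $t^2$ elements of $[m]$ with the points of an affine
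plane of order $t$, and number $k$ of its $t+1$ parallel classes by
$1,2,\ldots,k$. To each $l\in[k]$ we attach a family $\cO_l$ of disjoint subsets
of $[m]$. If $f_l=\phi_{C_x}$, then $\cO_l$ consists of the singleton $\{x\}$
alone. If $f_l=\xi$, then $\cO_l$ consists of the $k$ singletons in $X$ and the
$t$ lines of the $l$-th parallel class. For $O\in\cO_l$, put
\[
T(O)\ =\ \begin{cases}
\{x'\in X: x'<x\}&\text{if $O=\{x\}$},\\
X&\text{if $O$ is a line},
\end{cases}
\qquad\quad
S_{l,O}\ =\ \sum_{x\in O}C_x+\!\!\sum_{x\in T(O)}\!\!J_{x,l}.
\]
Then $\dim S_{l,O}\le 2t+k=b$.

Suppose that $O\in\cO_l$ and $O'\in\cO_{l'}$, with $l\ne l'$. Lines from different
parallel classes share a point, so $|O\cup O'\cup X|\le b-1$, and the cores
indexed by this set form a direct sum. Hence $S_{l,O}\cap S_{l',O'}$ can be
computed one core at a time. Since $J_{x,l}\cap J_{x,l'}=\{\zero\}$, the core
$C_x$ makes a nonzero contribution precisely when
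\[
x\ \in\ (O\cap O')\,\cup\,\bigl(O\cap T(O')\bigr)\,\cup\,\bigl(T(O)\cap O'\bigr).
\]
There is exactly one such $x$. For two lines, it is their common point. For a
line and a singleton, it is the element of the singleton. For two singletons
$\{x_1\}$ and $\{x_2\}$, it is $\min\{x_1,x_2\}$. There are at most $k(t+k)\le q$ pairs
$(l,O)$, so Lemma~\ref{L-pad} yields subspaces $B_{l,O}\supseteq S_{l,O}$ of
dimension $b$, and hence of codimension $b-1$, such that for $l\ne l'$
\begin{equation}\label{routing}
B_{l,O}\cap B_{l',O'}\ \subseteq\ C_x
\qquad\text{for some } x\in O\cup O'.
\end{equation}

We claim that the functions
\[
g_l\ \deff\ f_l-\sum_{O\in\cO_l}\phi_{B_{l,O}}\ \in\ f_l+\cD_{b-1}
\]
have disjoint supports. All of them vanish at the zero subspace, since $\phi_{C_x}$
takes the value $1$ there and $\xi$ takes the value $\gamma+m=t+k$. Now let $Z$
be a nonzero subspace. It lies in at most one core, so $f_l(Z)$ is the number
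of sets $O\in\cO_l$ such that $Z\subseteq C_x$ for some $x\in O$. Each of these
sets satisfies $Z\subseteq B_{l,O}$. Therefore, if $g_l(Z)\ne0$, there is an
$O\in\cO_l$ such that $Z\subseteq B_{l,O}$ but $Z\not\subseteq C_x$ for all
$x\in O$. By \eqref{routing}, this cannot happen for two different values
of~$l$.
\end{proof}

\vspace{1ex}
Our use for templates is to construct batch codes. These codes were introduced
in~\cite{IKOS04}, and we consider their usual primitive multiset version.

\begin{definition}\label{batch}
Let $G$ be an $s\times n$ matrix over $\F$, and let $\eee_1,\eee_2,\ldots,\eee_s$
be the unit vectors of\/ $\F^s$. A set of columns of $G$ is a \textbf{recovery set} for
$i\in[s]$ if its span contains $\eee_i$. We call $G$ a \textbf{$k$-batch matrix}
if every list $i_1,i_2,\ldots,i_k\in[s]$, with repetitions allowed, has $k$
pairwise disjoint recovery sets, one for each entry. The code generated by such a
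matrix is a \textbf{$k$-batch code}, of dimension $s$ and redundancy $n-s$.
The least redundancy of a $k$-batch code of dimension $s$ over $\F$ is denoted
by $\beta_\F(s,k)$.
\end{definition}

Requiring this only for $i_1=i_2=\cdots=i_k$ gives the $k$-server PIR codes of
Fazeli, Vardy, and Yaakobi~\cite{FVY15}. For $k\ge3$, Rao and Vardy~\cite{RV16}
proved that binary PIR codes, and hence binary batch codes, have redundancy
$\Omega(\sqrt s)$. Wootters~\cite{W16} obtained the same bound over every field
when $G$ is \emph{systematic}, that is, when it contains an identity matrix. For
fixed $k$, Vardy and Yaakobi~\cite{VY16} constructed batch codes whose
redundancy is within a logarithmic factor of this bound. Li and
Wootters~\cite{LW21} then raised the lower bound for systematic batch codes
to $\Omega(\sqrt{ks})$, and observed that all the known square-root bounds
assume either a binary field or a systematic encoding. Whether systematic
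encoding entails any loss was asked in~\cite{Sk18}; Kurz and
Yaakobi~\cite{KY21} found a binary PIR code for which it costs one symbol. We
show that for batch codes the loss is a power of $s$, in every characteristic
but two.

\begin{theorem}\label{main}
Let\/ $\F$ be any field of characteristic other than two. Then, for every fixed
$k\ge3$,
\[
\beta_\F(s,k)\ =\ O\bigl(s^{1/2-1/(36k)}\bigr).
\]
Furthermore, $\beta_\F(s,3)=O\bigl(s^{1/3}\log s\bigr)$.
\end{theorem}

\begin{proof}
We will show that a $(k,w,c)$-template with $c<w$ implies
\begin{equation}\label{lift}
\beta_\F(s,k)\ =\ O\bigl(s^{c/w}\log s\bigr),
\end{equation}
where the implied constant depends only on the template. The second claim then
follows from Lemma~\ref{L-cube}. The first follows from Lemma~\ref{L-net}, since
\[
\frac{b-1}{2b-1}\ =\ \frac12-\frac1{4b-2}\ <\ \frac12-\frac1{36k}
\]
and the strict inequality absorbs the logarithm.

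To prove \eqref{lift}, it suffices to find a finite set $\Omega$, a subspace
$D\subseteq\F^\Omega$ of dimension $r=O(s^{c/w}\log s)$, and functions
$\xi_1,\xi_2,\ldots,\xi_s$, linearly independent modulo $D$, such that every
list of $k$ of them is separable modulo $D$. Indeed, the space
$D+\Span{\xi_1,\ldots,\xi_s}$ restricts isomorphically onto $\F^{\Omega'}$ for
some set $\Omega'\subseteq\Omega$ of size $s+r$. Let $G$ be the matrix of the
linear map $\F^{\Omega'}\to\F^s$ that kills the restriction of $D$ and sends the
restriction of $\xi_i$ to $\eee_i$. If $g\in\xi_i+D$, then $G$ sends the
restriction of $g$ to $\eee_i$, so the support of $g$ in $\Omega'$ is a recovery
set for $i$. Thus $G$ is a $k$-batch matrix of redundancy $r$.

Let $M$ be the least integer with $q^{Mw}\ge2s$, and let $\Omega$ be the set of all
$w\times M$ matrices over $\F_q$. For $y\in\Omega$, let $Z(y)\in\cL$ denote
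the column space of $y$. We will select $\xi_1,\xi_2,\ldots,\xi_s$ among the functions
\[
\xi_a(y)\ \deff\ \xi\bigl(Z(y-a)\bigr),\qquad a\in\Omega .
\]
Observe that if $B\in\cL$ has codimension $j$, then $y\mapsto\phi_B(Z(y-a))$ is the
indicator of a coset of the additive group $\{y: Z(y)\subseteq B\}$, whose index
in $\Omega$ is $q^{Mj}$. In particular, \eqref{xi-def} expresses $\xi_a$ as
$\gamma$ times the indicator of the point $a$, plus a sum of coset indicators
drawn from a fixed set of size at most $|\cC|\,q^{M(w-1)}$. Since
$\gamma\ne0$, the functions $\xi_a$ and this fixed set together span
$\F^\Omega$. Hence
\begin{equation}\label{rank}
\dim\Span{\xi_a: a\in\Omega}\ \ge\ q^{Mw}-|\cC|\,q^{M(w-1)} .
\end{equation}

The space $D$ is defined by means of a small family of linear hash functions,
used in the spirit of color-coding~\cite{AYZ95}. Put $h=kw+1$. We claim that
there is a family $\cP$ of at most $Mkw$ matrices of size $M\times h$ over $\F_q$
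such that, for every space $U\subseteq\F_q^M$ of row vectors with $\dim U\le kw$,
the map $\uuu\mapsto\uuu P$ is injective on $U$ for some $P\in\cP$. A uniformly
random $P$ fails for a given $U$ with probability less than $q^{kw-h}=1/q$, and
there are at most $q^{Mkw}$ spaces $U$. So $Mkw$ independent random matrices
have the required property with positive probability. Let $D$ be the span of
the functions
\begin{equation}\label{D-def}
y\ \longmapsto\ [\,yP=H\,]\cdot\phi_B\bigl(Z(y-o)\bigr),
\end{equation}
where $P\in\cP$, $H$ is a $w\times h$ matrix over $\F_q$, $o\in\Omega$, and
$B\in\cL$ has codimension at most $c$. The bracket stands for $1$ if the
equality holds, and for $0$ otherwise. Counting cosets as above, we obtain
\[
\dim D\ \le\ Mkw\cdot q^{wh}\cdot|\cL|\cdot q^{Mc}\ =\ O\bigl(s^{c/w}\log s\bigr).
\]
Since $c<w$, we have $|\cC|\,q^{M(w-1)}+\dim D\le q^{Mw}/2$ for all large $s$.
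By \eqref{rank}, at least $q^{Mw}/2\ge s$ of the functions $\xi_a$ are then
linearly independent modulo $D$.

It remains to separate $\xi_{a_1},\xi_{a_2},\ldots,\xi_{a_k}$, for arbitrary
$a_1,a_2,\ldots,a_k\in\Omega$. The rows of these $k$ matrices span a space $U$ of
dimension at most $kw$. Choose $P\in\cP$ that is injective on $U$, and an
$h\times M$ matrix $Q$ such that $\uuu PQ=\uuu$ for all $\uuu\in U$. Thus
$a_lPQ=a_l$ for all $l\in[k]$. We partition $\Omega$ into the classes
$\Omega_H=\{y: yP=H\}$, and treat each class by itself.

Fix $H$, and put $o=HQ$ and $K_l=Z(o-a_l)$. For $y\in\Omega_H$, we have
$o-a_l=(y-a_l)PQ$, and so $K_l\subseteq Z(y-a_l)$. Combining this with the
identity $y-a_l=(y-o)+(o-a_l)$ gives
\begin{equation}\label{local}
Z(y-a_l)\ =\ Z(y-o)+K_l\qquad\text{for all $y\in\Omega_H$}.
\end{equation}
Therefore $\xi_{a_l}(y)=f_l\bigl(Z(y-o)\bigr)$ on $\Omega_H$, where
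$f_l\in\F^\cL$ is given by $f_l(Z)=\xi(Z+K_l)$. Since
$\phi_B(Z+K_l)=\phi_B(Z)\,\phi_B(K_l)$ for all $B$, and distinct cores intersect
trivially, it follows from \eqref{xi-def} that
\[
f_l\ =\ \begin{cases}
\xi&\text{if $K_l=\{\zero\}$},\\
\phi_C&\text{if $\{\zero\}\ne K_l\subseteq C$ for some $C\in\cC$},\\
0&\text{otherwise}.
\end{cases}
\]
By the definition of a template, there are $d_{1,H},\ldots,d_{k,H}\in\cD_c$ such
that the $k$ functions $f_l+d_{l,H}$ have disjoint supports (take $d_{l,H}=0$
when $f_l=0$). Having made this choice for every $H$, define
\[
g_l(y)\ \deff\ \xi_{a_l}(y)+\sum_H\,[\,yP=H\,]\cdot d_{l,H}\bigl(Z(y-HQ)\bigr).
\]
By \eqref{D-def}, we have $g_l\in\xi_{a_l}+D$. At each point of each class
$\Omega_H$, at most one of $g_1,g_2,\ldots,g_k$ is nonzero. This establishes
\eqref{lift}, and with it the theorem.
\end{proof}

\vspace{1ex}
The scalars $-2$ and $t-t^2$ in Lemmas \ref{L-cube} and \ref{L-net} vanish in
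characteristic two, and no other construction can take their place. To see
this, we combine the Frobenius map with the componentwise products
of~\cite{RV16,W16} and with the idea, due to Li and Wootters~\cite{LW21}, of
multiplying together the parity checks that serve different requests.

\begin{theorem}\label{lower}
Let\/ $\F$ be a field of characteristic $p>0$, let $k\ge3$, and put
$L=\lfloor k/3\rfloor$. Then
\[
\beta_\F(s,k)\ \ge\ e^{-1}\,L^{1-1/p}\,s^{1/p}.
\]
\end{theorem}

\begin{proof}
Let $G$ be an $s\times n$ $k$-batch matrix. Its rank is $s$, so its kernel
$D\subseteq\F^n$ has dimension $r=n-s$. There are $k$ vectors with disjoint supports
that $G$ maps to $\eee_1$. Their differences lie in $D$, whence
$r\ge k-1\ge2L$. This settles the case $L>s$, so assume that $L\le s$.

For $v\in\F^n$, define the linear form
\[
\lambda(v)\ \deff\ \sum_{i=1}^{s}\sum_{j=1}^{n}G_{ij}^{\,p}\,v_j\,X_i
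\]
in the indeterminates $X_1,X_2,\ldots,X_s$. Because $p$-th powers are additive,
$Gg=\eee_i$ implies $\lambda(g^p)=X_i$. For $d_1,d_2,\ldots,d_{pL}\in D$, put
\[
\Phi(d_1,d_2,\ldots,d_{pL})\ \deff\
\sum_{\pi}\ \prod_{A\in\pi}\lambda\Bigl(\,\prod_{j\in A}d_j\Bigr),
\]
where $\pi$ ranges over the partitions of $[pL]$ into $L$ blocks of size $p$. The
map $\Phi$ is symmetric and multilinear. Its values therefore span a space of
polynomials of dimension at most $\binom{r+pL-1}{pL}$.

Now let $I$ be a subset of $[s]$ of size $L$, and request each $i\in I$ three
times. We obtain $3L$ vectors $g_i,g'_i,g''_i$ with pairwise disjoint supports,
such that $Gg_i=Gg'_i=Gg''_i=\eee_i$. The vectors $h_i=g_i-g'_i$ and
$h'_i=g_i-g''_i$ belong to $D$, and $h_i^{p-1}h'_i=g_i^p$. Evaluate $\Phi$ on the
list formed by $p-1$ copies of $h_i$ and one copy of $h'_i$, for each $i\in I$. A
block that involves two different indices $i$ has product zero. Only one
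partition survives, and the value of $\Phi$ is $\prod_{i\in I}X_i$. These
monomials are linearly independent, so
\[
\left(\frac{e(r+pL)}{pL}\right)^{\!pL}\ \ge\ \binom{r+pL-1}{pL}\ \ge\
\binom{s}{L}\ \ge\ \left(\frac sL\right)^{\!L}.
\]
Hence $r+pL\ge(p/e)\,L^{1-1/p}s^{1/p}$. Finally, $r\ge2L$ gives $r+pL\le pr$, and
the bound follows.
\end{proof}

\vspace{1ex}
For $p=2$, Theorem~\ref{lower} reads $\beta_\F(s,k)=\Omega(\sqrt{ks})$, which is the
bound of~\cite{LW21} without the assumption of systematic encoding. Together
with Theorem~\ref{main}, this identifies the fields over which that assumption
can be dropped: for every field $\F$ and every fixed $k\ge3$,
\begin{equation}\label{dichotomy}
\beta_\F(s,k)=\Omega(\sqrt s)\qquad\text{if and only if}\qquad
\operatorname{char}\F=2 .
\end{equation}
In particular, the exact redundancy of binary $3$-batch codes, which is
sometimes quoted for all finite fields (see, for example,~\cite{BGNY26}), is not
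the optimum over a field of odd order once $s$ is large.

In characteristic three, the two theorems also determine the optimal exponent for
$k=3$:
\begin{equation}\label{ternary}
e^{-1}s^{1/3}\ \le\ \beta_\F(s,3)\ \le\ O\bigl(s^{1/3}\log s\bigr).
\end{equation}
In the remaining cases of characteristic other than two, we have shown that the
exponent is below $1/2$ but have not determined it. We do not know whether it
must approach $1/2$ as $k$ grows, and Theorem~\ref{lower} gives no bound in
characteristic zero.

\end{document}
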